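\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Short proofs for the double dispersion operator]{Short proofs of the optimal estimates for the double dispersion operator in backscattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Meroño on the recovery of singularities from backscattering data. The Hölder estimate for the double dispersion operator is obtained by writing this operator as a time integral and applying Hölder's inequality. No decay of the potential is needed for it. The regularity of the rest of the Born series, and the optimal Sobolev estimate for radial potentials, follow from one majorant for the resolvent multiplier and the Cauchy--Schwarz inequality.
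\end{abstract}

\maketitle

\section{Introduction and main theorems}

This paper concerns the singularities of a complex potential $q(x)$, $x\in\RR^n$, that can be read from the backscattering data of $-\Delta+q$. These data record, for each incident plane wave of high frequency, the far field that travels back towards the source. Their inverse Fourier transform is the Born approximation $q_B$. It is defined modulo a $C^\infty$ function, and it has an expansion
\[
q_B\sim q+Q_2(q)+Q_3(q)+\cdots,
\]
where $Q_j$ is homogeneous of degree $j$. The quadratic term $Q_2$ is known as the double dispersion operator.

One expects $q-q_B$ to be more regular than $q$, a principle that goes back to Päivärinta and Somersalo \cite{PSo} in the case of full data. For backscattering, gains in the Sobolev scale were found in \cite{OPS,Re,RV,RRe} for dimensions $2$ and $3$, in \cite{BMloc,BMquad} for odd dimensions and a modified transform, and in \cite{back} for all dimensions. The last paper also shows that the gain cannot exceed one derivative. Barceló, Faraco, Ruiz and Vargas \cite{BFRV13} reached the analogous threshold in the Hölder scale when $n=2$. Meroño \cite{M} then proved the two theorems that we revisit here. The first one treats the Hölder scale in higher dimensions (the spaces are defined at the end of this section).

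\begin{theorem}\label{teo:1}
Let $n\ge3$, $\beta>(n-2)/2$ and $0\le\alpha<\beta-(n-2)/2$. Every $q\in W^{\beta,2}(\RR^n)$ satisfies
\begin{equation}\label{eq:holder}
\norm{Q_2(q)}_{\Lambda^\alpha}\le C\norm{q}_{W^{\beta,2}}^2 .
\end{equation}
If in addition $q$ has compact support, then $q-q_B$ is the sum of a function in $\Lambda^\alpha$ and a $C^\infty$ function.
\end{theorem}

This contains \cite[Theorem 1.1]{M}, which has the larger weighted norm $\norm{q}_{W_1^{\beta,2}}$ on the right of \eqref{eq:holder}.

For the second theorem, fix $C_0>0$ and a smooth function $0\le\chi\le1$ that vanishes for $|\eta|<C_0$ and equals $1$ for $|\eta|>2C_0$. Put $\widetilde Q_j(q):=\chi(D)Q_j(q)$.

\begin{theorem}\label{teo:2}
Let $n\ge2$, $\beta\ge-1$ and $\varepsilon(\beta):=\min(\beta-(n-4)/2,1)$. The estimate
\begin{equation}\label{eq:radial}
\norm{\widetilde Q_2(q)}_{W^{\alpha,2}}\le C\norm{q}_{W_1^{\beta,2}}^2\qquad\text{for all radial } q\in W_1^{\beta,2}(\RR^n)
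\end{equation}
is true if $\alpha<\beta+\varepsilon(\beta)$, and false if $\alpha>\beta+\varepsilon(\beta)$.
\end{theorem}

This contains \cite[Theorem 1.2]{M}, which is stated for $\beta\ge\min(0,(n-4)/2)$. As in that paper, one obtains a gain of almost one derivative for radial potentials.

\begin{cor}\label{cor}
Let $n\ge2$ and $\beta\ge(n-2)/2$. If $q\in W^{\beta,2}(\RR^n)$ is radial and compactly supported, then $q-q_B\in W^{\alpha,2}(\RR^n)$ modulo a $C^\infty$ function, for every $\alpha<\beta+1$.
\end{cor}

The only earlier proofs of these theorems that we know are those of \cite{M}. There $\widehat{Q_2(q)}$ is split into an integral over the Ewald sphere and a principal value over a family of concentric spheres. The argument uses a Fubini theorem for this family, Santaló's formula, an explicit formula for spherical means of radial functions, and a dyadic analysis of the principal value. The terms $Q_j$ with $j\ge3$ and the counterexamples are taken from \cite{back}.

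We use none of these results. Estimate \eqref{eq:holder} comes from the identity
\begin{equation}\label{eq:key}
Q_2(q)(x)=\frac{-i}{(2\pi)^n}\int_0^\infty\!\!\int_{\RR^n}e^{ix\cdot\xi}\,\widehat q(\xi)\,q(x+t\xi)\,d\xi\,dt,
\end{equation}
in which we simply take absolute values. In particular, we bypass the weighted $L^1$ bound for $\widehat{Q_2(q)}$ through which \cite{M} obtains its Hölder estimate. For everything else, one integration by parts replaces the resolvent multiplier by a positive function with a logarithmic singularity (Lemma \ref{lemma:w}), after which the Cauchy--Schwarz inequality is enough.

Several of the ideas have a history. Beltiţă and Melin \cite{BMquad} represent the quadratic term in odd dimensions as a time integral involving the wave group. Formula \eqref{eq:key} uses instead the group generated by the ultrahyperbolic symbol $\xi\cdot\zeta$. Integrating a dispersive bound in time to control a resolvent is a classical device \cite{Kato}, and bilinear oscillatory integrals are studied in general in \cite{BG}. Our treatment of the higher terms follows the scheme of \cite{BMloc}: truncate the kernels, and apply Cauchy--Schwarz to the whole chain of frequencies. That paper relies on Huygens' principle, while Lemma \ref{lemma:w} works in every dimension. Paying one derivative of $\widehat q$ for the principal value is an idea of \cite{back,M}, and testing $Q_2$ on potentials with $\widehat q\ge0$ comes from \cite{back}.

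We finish with the notation. We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, $\jp{x}=(1+|x|^2)^{1/2}$ and $\tau_hf=f(\cdot+h)$. The space $W_\delta^{\beta,2}$ has the norm $\norm{\jp{x}^\delta\jp{D}^\beta f}_{L^2}$, and $\delta$ is omitted when it is zero. Plancherel's theorem gives
\begin{equation}\label{eq:W1}
\norm{f}_{W_1^{\beta,2}}\sim\big\|\jp{\xi}^\beta\big(|\widehat f|+|\nabla\widehat f|\big)\big\|_{L^2}.
\end{equation}
If $\alpha=m+\rho$, with $m\ge0$ an integer and $0\le\rho<1$, then
\[
\norm{f}_{\Lambda^\alpha}:=\sum_{|\nu|\le m}\norm{\partial^\nu f}_{L^\infty}+\sum_{|\nu|=m}\sup_{h\ne0}|h|^{-\rho}\norm{\tau_h\partial^\nu f-\partial^\nu f}_{L^\infty}.
\]

\section{The Born series expansion}

For $k>0$, let $E_k$ be the distribution $(k^2-|p|^2+i0)^{-1}$ on $\RR^n$, so that $R_k=E_k(D)$ is the outgoing resolvent. Let $q$ have compact support and let $\theta\in\SP^{n-1}$. For large $k$, the scattering solution $u$ is obtained by solving
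\begin{equation}\label{eq:LS}
u=e^{ik\theta\cdot x}+R_k(qu)
\end{equation}
with a Neumann series, and the Born approximation is defined by
\[
\widehat{q_B}(\eta):=\int_{\RR^n}e^{ik\theta\cdot y}q(y)u(y)\,dy,\qquad \eta=-2k\theta .
\]
The relation $\eta=-2k\theta$, and hence $k=|\eta|/2$, is in force from now on. If $C_0$ is large, inserting the Neumann series gives
\begin{equation}\label{eq:born}
q_B-q=\widetilde Q_2(q)+\sum_{j\ge3}\widetilde Q_j(q)\qquad\text{modulo a $C^\infty$ function},
\end{equation}
where
\begin{equation}\label{eq:Qj}
\widehat{Q_j(q)}(\eta):=\int_{\RR^n}e^{ik\theta\cdot y}(qR_k)^{j-1}\big(qe^{ik\theta\cdot(\cdot)}\big)(y)\,dy .
\end{equation}
The convergence of both series is proved in Proposition \ref{prop:tail}.

For $j=2$ and $q\in\mathcal S(\RR^n)$, formula \eqref{eq:Qj} reads
\begin{equation}\label{eq:Q2}
\widehat{Q_2(q)}(\eta)=(2\pi)^{-n}E_k(h_\eta),\qquad h_\eta(p):=\widehat q(\eta/2+p)\,\widehat q(\eta/2-p).
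\end{equation}
It will be useful to keep in mind the variables
\begin{equation}\label{eq:var}
\xi=\eta/2+p,\qquad\zeta=\eta/2-p,\qquad\text{for which}\quad \xi+\zeta=\eta,\quad\xi\cdot\zeta=k^2-|p|^2 .
\end{equation}

As in \cite{M}, we prove \eqref{eq:holder} and \eqref{eq:radial} for Schwartz functions, and extend $Q_2$ by polarization and continuity. For $q\in W_1^{\beta,2}$ with $\beta\ge0$, and so for the compactly supported potentials considered here, the extension agrees with \eqref{eq:Qj} on $\eta\neq0$. This is because $R_k$ is bounded from $W^{0,2}_1$ to $W^{0,2}_{-1}$, locally uniformly in $k>0$ \cite{Agmon}.

The following lemma is an integration by parts in the radial variable. The details are in the Appendix.

\begin{lemma}\label{lemma:w}
Let $n\ge2$, and define
\[
\omega(s):=\log\Big(1+\frac1{|s|}\Big),\qquad w_k(p):=\frac{\omega(k-|p|)}{k+|p|}.
\]
If $k\ge\kappa>0$ and $h\in\mathcal S(\RR^n)$, then
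\[
|E_k(h)|\le C_\kappa\int_{\RR^n}\big(|h|+|\nabla h|\big)\,w_k\,dp .
\]
\end{lemma}

All we need to know about $\omega$ is that $\omega\in L^2(\RR)$ and that $\omega(s)\le C_\gamma|s|^{-\gamma}$ for $0<\gamma\le1$. With this we can estimate all the higher terms at once.

\begin{proposition}\label{prop:tail}
Let $n\ge2$ and $\beta\ge(n-2)/2$, and let $q\in W^{\beta,2}(\RR^n)$ have compact support. If $C_0$ is large enough, then the Neumann series of \eqref{eq:LS} converges uniformly on $\supp q$ for $2k\ge C_0$, and $\sum_{j\ge3}\widetilde Q_j(q)$ converges absolutely in $W^{\beta+1,2}(\RR^n)$.
\end{proposition}

\begin{proof}
Constants may depend on $n$, $\beta$ and $\supp q$, but not on $j$, $k$ or $C_0$. We take $C_0\ge2$, so that $k\ge1$.

Choose $\phi\in C_c^\infty(\RR^n)$ equal to $1$ near the difference set $\supp q-\supp q$. Multiplying the convolution kernel of $R_k$ by $\phi$ changes neither \eqref{eq:Qj} nor the terms of the Neumann series on $\supp q$. So we may replace $E_k$ by $M_k:=(2\pi)^{-n}\widehat\phi*E_k$. We claim that
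\begin{equation}\label{eq:M}
\sup_{a\in\RR^n}\int_{\RR^n}|M_k(p)|^2\jp{p-a}^{-2\beta}\,dp\le\frac Ck .
\end{equation}
Lemma \ref{lemma:w} gives $|M_k|\le C(|\widehat\phi|+|\nabla\widehat\phi|)*w_k$. The square root of the left side of \eqref{eq:M} is a translation invariant norm of $M_k$, so by Minkowski's inequality it suffices to prove \eqref{eq:M} for $w_k$. Newton's formula for the potential of a sphere (trivial when $n=2$) says that
\[
\int_{|p|=r}|p-a|^{2-n}\,d\sigma(p)=|\SP^{n-1}|\,r^{n-1}\max(r,|a|)^{2-n}\le|\SP^{n-1}|\,r .
\]
Since $2\beta\ge n-2$, the claim follows:
\[
\int_{\RR^n}w_k(p)^2\jp{p-a}^{-2\beta}\,dp\le C\int_0^\infty\frac{r}{(k+r)^2}\,\omega(k-r)^2\,dr\le\frac Ck .
\]

The terms of the Neumann series are now given by
\[
\widehat{u_0}=(2\pi)^n\delta_{k\theta},\qquad \widehat{u_{j+1}}=(2\pi)^{-n}M_k\cdot(\widehat q*\widehat{u_j}).
\]
By \eqref{eq:M} and Cauchy--Schwarz, $\int|M_k(p)\widehat q(p-a)|\,dp\le Ck^{-1/2}\norm{q}_{W^{\beta,2}}$ for every $a$. Hence $\norm{\widehat{u_j}}_{L^1}\le(Ck^{-1/2}\norm{q}_{W^{\beta,2}})^j$ for $j\ge1$, which proves the first assertion.

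The same recursion, with $p_0=-\eta/2$ and $p_j=\eta/2$, gives the absolutely convergent integral
\[
\widehat{Q_j(q)}(\eta)=(2\pi)^{-n(j-1)}\int\prod_{i=1}^j\widehat q(p_i-p_{i-1})\prod_{i=1}^{j-1}M_k(p_i)\,dp_1\cdots dp_{j-1}.
\]
Let $A(\xi):=\jp{\xi}^{2\beta}|\widehat q(\xi)|^2$, and let $A^{*j}$ be its $j$-fold convolution. By Cauchy--Schwarz,
\[
|\widehat{Q_j(q)}(\eta)|^2\le A^{*j}(\eta)\int\prod_{i=1}^j\jp{p_i-p_{i-1}}^{-2\beta}\prod_{i=1}^{j-1}|M_k(p_i)|^2\,dp_1\cdots dp_{j-1}.
\]
The $j$ differences $p_i-p_{i-1}$ add up to $\eta$, so at each point some index $l$ satisfies $|p_l-p_{l-1}|\ge|\eta|/j$. On the set where this holds for a given $l$, bound the $l$-th weight by $(j/|\eta|)^{2\beta}$. This cuts the chain in two. Integrate successively in $p_{l-1},\dots,p_1$, and then in $p_l,\dots,p_{j-1}$. Each of these $j-1$ integrals is of the form \eqref{eq:M}. Summing over $l$, we get
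\[
|\widehat{Q_j(q)}(\eta)|^2\le j^{2\beta+1}\,C^j\,|\eta|^{-2\beta-(j-1)}A^{*j}(\eta).
\]
Since $\int A^{*j}=(\int A)^j$, for $j\ge3$ this yields
\[
\norm{\widetilde Q_j(q)}_{W^{\beta+1,2}}^2\le j^{2\beta+1}\,C^j\,C_0^{3-j}\,\norm{q}_{W^{\beta,2}}^{2j}.
\]
The right side decays geometrically in $j$ when $C_0$ is large.
\end{proof}

\section{Proof of Theorem \ref{teo:1}}

For $f,g\in\mathcal S(\RR^n)$ and $t>0$, set
\begin{align}
T_t(f,g)(x)&:=(2\pi)^{-2n}\iint e^{ix\cdot(\xi+\zeta)}e^{it\xi\cdot\zeta}\,\widehat f(\xi)\,\widehat g(\zeta)\,d\zeta\,d\xi\label{eq:T1}\\
&\phantom{:}=(2\pi)^{-n}\int e^{ix\cdot\xi}\,\widehat f(\xi)\,g(x+t\xi)\,d\xi .\label{eq:T2}
\end{align}
The second line is Fourier inversion in $\zeta$.

\begin{proposition}\label{prop:B}
Let $n\ge3$ and $s>(n-2)/2$. For $f,g\in\mathcal S(\RR^n)$, the integral $B(f,g):=-i\int_0^\infty T_t(f,g)\,dt$ converges absolutely in $L^\infty$, and
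\begin{equation}\label{eq:B}
\norm{B(f,g)}_{L^\infty}\le C\norm{f}_{W^{s,2}}\norm{g}_{W^{s,2}} .
\end{equation}
Moreover, $Q_2(q)=B(q,q)$ for $q\in\mathcal S(\RR^n)$, that is, \eqref{eq:key} holds.
\end{proposition}

\begin{proof}
Let $2\le r<\infty$. Hölder's inequality in \eqref{eq:T2}, followed by the Hausdorff--Young inequality, gives
\[
\norm{T_t(f,g)}_{L^\infty}\le t^{-n/r}\norm{\widehat f}_{L^{r'}}\norm{g}_{L^r}\le Ct^{-n/r}\norm{\widehat f}_{L^{r'}}\norm{\widehat g}_{L^{r'}} .
\]
If $s>n/2-n/r$, then $\norm{\widehat f}_{L^{r'}}\le C\norm{f}_{W^{s,2}}$ by Hölder's inequality again, and likewise for $g$. For $t\le1$ we take $r>n$ so close to $n$ that this condition holds. For $t\ge1$ we take $r=2$. In both ranges $t^{-n/r}$ is integrable, and \eqref{eq:B} follows.

It remains to identify $B(q,q)$. By \eqref{eq:T1} and \eqref{eq:var},
\[
\widehat{T_t(q,q)}(\eta)=(2\pi)^{-n}\int e^{it(k^2-|p|^2)}h_\eta(p)\,dp .
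\]
This is $O(\jp{t}^{-n/2})$ uniformly in $\eta$, by the formula for the Fourier transform of $e^{-it|p|^2}$ and the bounds $\norm{h_\eta}_{L^1}\le C\norm{q}_{L^2}^2$ and $\norm{\widehat{h_\eta}}_{L^1}\le C\norm{q}_{L^1}^2$. We may therefore insert
\[
\frac1{k^2-|p|^2+i\epsilon}=-i\int_0^\infty e^{it(k^2-|p|^2)}e^{-\epsilon t}\,dt
\]
in \eqref{eq:Q2} and let $\epsilon\to0^+$ by dominated convergence. The result is $\widehat{Q_2(q)}=\widehat{B(q,q)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:1}]
Write $\alpha=m+\rho$ as in the definition of $\Lambda^\alpha$, and put $s:=\beta-\alpha>(n-2)/2$. By \eqref{eq:T1}, $B$ commutes with translations and obeys the Leibniz rule. So each derivative of $Q_2(q)$ of order at most $m$ is a finite sum of terms $B(f,g)$, where $f$ and $g$ are derivatives of $q$ of order at most $m$. The norms of $f$ and $g$ in $W^{s+\rho,2}$ are at most $\norm{q}_{W^{\beta,2}}$. Apply \eqref{eq:B} to $B(f,g)$, and to the two terms on the right of
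\[
\tau_hB(f,g)-B(f,g)=B(\tau_hf-f,\tau_hg)+B(f,\tau_hg-g).
\]
Since $|e^{ih\cdot\xi}-1|\le2|h|^\rho|\xi|^\rho$, we have $\norm{\tau_hf-f}_{W^{s,2}}\le2|h|^\rho\norm{f}_{W^{s+\rho,2}}$, and the same for $g$. This proves \eqref{eq:holder}.

Now let $q$ have compact support, and consider \eqref{eq:born}. The term $\widetilde Q_2(q)$ differs from $Q_2(q)\in\Lambda^\alpha$ by a smooth function. The remaining sum lies in $W^{\beta+1,2}$ by Proposition \ref{prop:tail}, and this space embeds in $\Lambda^\alpha$ because $\alpha<\beta+1-n/2$.
\end{proof}

\section{Proof of Theorem \ref{teo:2}}

In this section constants may depend on $C_0$. We use the elementary bound
\begin{equation}\label{eq:ang}
\int_{\SP^{n-1}}|\vartheta\cdot e-\lambda|^{-\gamma}\,d\sigma(\vartheta)\le C_\gamma,\qquad |e|=1,\quad|\lambda|\le3/4,\quad0<\gamma<1 .
\end{equation}
It holds because the density of $v=\vartheta\cdot e$ is a multiple of $(1-v^2)^{(n-3)/2}$, which is integrable on $(-1,1)$ and bounded for $|v|\le7/8$.

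\subsection{The sufficient condition}

Let $\alpha<\beta+\varepsilon(\beta)$, let $q\in\mathcal S(\RR^n)$ be radial, and let $|\eta|\ge C_0$. The functions $G:=|\widehat q|+|\nabla\widehat q|$ and $F:=\jp{\cdot}^\beta G$ are radial, and $\norm{F}_{L^2}\le C\norm{q}_{W_1^{\beta,2}}$ by \eqref{eq:W1}.

We work in the variables \eqref{eq:var}, and denote by $c$ the cosine of the angle between $\xi$ and $\zeta$. Since $k+|p|\ge|\xi|$, for $0<\gamma\le1$ we have
\[
w_k(p)\le C(k+|p|)^{\gamma-1}|\xi\cdot\zeta|^{-\gamma}\le C|\xi|^{-1}|\zeta|^{-\gamma}|c|^{-\gamma}.
\]
By \eqref{eq:Q2}, Lemma \ref{lemma:w} and the symmetry $p\mapsto-p$,
\[
|\widehat{Q_2(q)}(\eta)|\le C\int_{|\zeta|\le|\xi|}G(\xi)G(\zeta)\,w_k(p)\,d\zeta=C\big(I_1(\eta)+I_2(\eta)\big),
\]
where $I_1$ is the part with $|\zeta|>\frac34|\eta|$ and $I_2$ is the rest.

In $I_1$ we have $|\eta|^2\le\frac89(|\xi|^2+|\zeta|^2)$. Thus $-2\xi\cdot\zeta=|\xi|^2+|\zeta|^2-|\eta|^2\ge\frac29|\xi||\zeta|$, and $|c|\ge1/9$. Taking $\gamma=1$ and using $\beta\ge-1$, we get
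\[
I_1(\eta)\le C|\eta|^{-2\beta-2}\int F(\eta-\zeta)F(\zeta)\,d\zeta\le C|\eta|^{-2\beta-2}\norm{F}_{L^2}^2 .
\]
As $\alpha<2\beta-(n-4)/2$, it follows that $\int_{|\eta|\ge C_0}|\eta|^{2\alpha}I_1^2\,d\eta\le C\norm{F}_{L^2}^4$.

For $I_2$, put $\mu:=\beta+1-\alpha$. The hypothesis on $\alpha$ says that $\mu>\max(0,(n-2)/2-\beta)$, so we can fix $\gamma\in(0,1)$ with $n/2-\gamma-\beta\le\mu$. In $I_2$ we have $\frac12|\eta|\le|\xi|\le\frac74|\eta|$, and Cauchy--Schwarz gives
\[
I_2(\eta)^2\le C|\eta|^{-2\beta-2}J(\eta)\int\frac{F(\xi)^2F(\zeta)^2}{|c|^\gamma}\,d\zeta,\qquad
J(\eta):=\int_{|\zeta|\le\frac34|\eta|}\frac{\jp{\zeta}^{-2\beta}}{|\zeta|^{2\gamma}|c|^{\gamma}}\,d\zeta .
\]
In polar coordinates $\zeta=t\vartheta$ we have $|c|=|\vartheta\cdot\eta-t|/|\xi|\ge\frac47|\vartheta\cdot\eta-t|/|\eta|$. So \eqref{eq:ang}, with $e=\eta/|\eta|$ and $\lambda=t/|\eta|$, shows that
\[
J(\eta)\le C\int_0^{|\eta|}\jp{t}^{-2\beta}t^{n-1-2\gamma}\,dt\le C|\eta|^{2\mu}.
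\]
Here we used that the integrand is integrable at $0$, and is at most $Ct^{2\mu-1}$ for $t\ge1$. Consequently
\[
\int_{|\eta|\ge C_0}|\eta|^{2\alpha}I_2^2\,d\eta\le C\iint\frac{F(\xi)^2F(\zeta)^2}{|c|^\gamma}\,d\xi\,d\zeta\le C\norm{F}_{L^2}^4 .
\]
The last step is \eqref{eq:ang} with $\lambda=0$, and it is the only place where we use that $F$ is radial. This proves \eqref{eq:radial}.

\subsection{The necessary condition}

Take radial, nonnegative functions $\varphi_0\in C_c^\infty(\RR^n)$ and $\varphi_1\in C_c^\infty(\RR^n\setminus\{0\})$, with $\varphi_0(\xi)=1$ for $|\xi|\le1$ and $\varphi_1(\xi)=1$ for $1/4\le|\xi|\le2$. For large $N$ define
\[
\widehat{q_N}(\xi):=\varphi_0(\xi)+N^{-\beta-n/2}\varphi_1(\xi/N).
\]
By \eqref{eq:W1}, these radial potentials are bounded in $W_1^{\beta,2}$. Since $\widehat{q_N}$ is real, the imaginary part of \eqref{eq:Q2} gives
\[
|\widehat{Q_2(q_N)}(\eta)|\ge\frac{\pi}{(2\pi)^n|\eta|}\int_{|p|=k}\widehat{q_N}(\xi)\,\widehat{q_N}(\zeta)\,d\sigma(p).
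\]
The integrand is nonnegative, and $|\xi|^2+|\zeta|^2=|\eta|^2$ on this sphere. Let $N\le|\eta|\le2N$. The cap $|\xi|\le1$ has area at least $1/C$, and there the integrand is at least $N^{-\beta-n/2}$. The zone $|\xi|,|\zeta|\ge|\eta|/4$ has area at least $N^{n-1}/C$, and there the integrand is at least $N^{-2\beta-n}$. Integrating over $N\le|\eta|\le2N$, we find
\[
C\norm{\widetilde Q_2(q_N)}_{W^{\alpha,2}}\ge N^{\alpha-\beta-1}+N^{\alpha-2\beta+(n-4)/2}.
\]
This is unbounded if $\alpha>\beta+\varepsilon(\beta)$, and the proof of Theorem \ref{teo:2} is complete. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\varepsilon(\beta)=1$, and $q\in W_1^{\beta,2}$ because its support is compact. Apply Theorem \ref{teo:2} and Proposition \ref{prop:tail} to the two terms of \eqref{eq:born}.
\end{proof}

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{lemma:w}]
Take $\psi\in C_c^\infty((-\kappa/2,\kappa/2))$ equal to $1$ near $0$. The distributional derivative of $\log(s+i0)$ is $(s+i0)^{-1}$. Hence $(s+i0)^{-1}=a'+b$, where
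\[
a(s):=\psi(s)\log(s+i0),\qquad b(s):=\frac{1-\psi(s)}{s}-\psi'(s)\log(s+i0).
\]
Both $|a|$ and $|b|$ are bounded by $C_\kappa\,\omega$. Put $H(r,\vartheta):=r^{n-1}h(r\vartheta)/(k+r)$. In polar coordinates,
\[
E_k(h)=\int_{\SP^{n-1}}\!\int_0^\infty\frac{H\,dr}{k-r+i0}\,d\sigma(\vartheta)=\int_{\SP^{n-1}}\!\int_0^\infty\big(a(k-r)\,\partial_rH+b(k-r)\,H\big)\,dr\,d\sigma(\vartheta).
\]
Where $a(k-r)\ne0$ we have $r\ge\kappa/2$. So there is no boundary term, and on that set $|\partial_rH|\le C_\kappa r^{n-1}(|h|+|\nabla h|)(r\vartheta)/(k+r)$. Taking absolute values proves the lemma.
\end{proof}

\end{document}
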